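\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs,longtable}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\w}{\mathbf w}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hf}[1]{\tfrac{#1}{2}}

\begin{document}
\title{Degrees and zeros of characters of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing set of an irreducible character of an alternating group determines its degree. This was previously known up to a factor of $2$. We deduce it by classifying the pairs of irreducible characters of $A_n$ with the same zeros. Apart from conjugate pairs, they form two infinite families and three sporadic pairs.
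\end{abstract}
\maketitle

\section{Introduction}

Write $\Van(\chi)$ for the set of zeros of a character $\chi$. Belonogov \cite{B04} proved that $\Van(\chi)$ determines $\chi\in\Irr(S_n)$ up to the sign character. Giannelli, Law and McDowell \cite{GLM} showed that the zeros of prime power order already determine $\chi(1)$. For $A_n$ they determine the degree up to a factor of $2$ \cite[Corollary A3]{GLM}, and an example in $A_{17}$ shows that prime power orders can give no more.

This leaves open whether the whole vanishing set determines the degree in $A_n$, and which characters of $A_n$ have the same zeros. The second problem is recorded as open in \cite{GLM}, and is the subject of a conjecture of Bessenrodt reported by Bowman in \cite{MFO}. We solve both.

\subsection{Results for alternating groups}

\begin{main}\label{A}
Let $n\in\mathbb N$ and let $\eta,\theta\in\Irr(A_n)$. If $\Van(\eta)=\Van(\theta)$, then $\eta(1)=\theta(1)$.
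\end{main}

Let $k\in\{3,4\}$ and let $\si$ be a self-conjugate partition with at most $4-k$ hooks of length $k$. There are three or four ways to add a rim $k$-hook to $\si$, and up to conjugation they give exactly two partitions. We call these a \emph{$k$-twin pair} with \emph{base} $\si$.

\begin{main}\label{B}
Let $\eta,\theta\in\Irr(A_n)$ be covered by $\chi^\la,\chi^\mu$, and suppose they are not $S_n$-conjugate. Then $\Van(\eta)=\Van(\theta)$ if and only if, up to conjugating either partition, $\{\la,\mu\}$ is a $3$-twin pair of $3$-weight $1$ or $2$, or is one of
\[
\{(8,3,2,1,1),(5,4,4,1,1)\},\quad\{(8,3,3,1,1),(5,5,4,1,1)\},\quad\{(8,5,4,4,2),(7,6,4,4,2)\}.
\]
\end{main}

The last three are $3$-twin pairs of weight $5$, for $n=15,16,23$. We prove that they are the only candidates. That three pairs of this weight do have equal vanishing sets is a known computation, which we quote from \cite[\S6]{McD}. Theorem~\ref{A} does not use it.

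\subsection{Method and earlier work}
Removing a cycle of even length exchanges even and odd permutations, so our induction treats both cosets of $A_n$. The result is Theorem~\ref{C}. On the odd coset we prove only a necessary condition, which is all that we need.

The two-coset problem, and the approach through the longest cycles on which a character is non-zero, are due to Belonogov. He showed that the Durfee sizes of $\la$ and $\mu$ differ by at most one \cite{B07a}, and found all pairs in which one of these sizes is at most two \cite{B07b}. He also proved that $A_n$ has no semiproportional irreducible characters \cite{B11}. Our small cases overlap with his, but we do not rely on them. Reading weights from zeros is the method of \cite{GLM}. McDowell \cite[Theorem 6.1]{McD} showed that $3$-twin pairs give characters of $A_n$ agreeing on $3'$-classes.

\section{Background on combinatorics and characters}

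See \cite[Chapter 2]{JK} for cores, quotients and the Murnaghan--Nakayama rule. We write $\w_e(\la)$ for the $e$-weight of $\la$.

\subsection{Beads}
The \emph{beads} of $\la$ are the numbers $\la_i-i+\frac12$ for $i\ge1$, and its \emph{cobeads} are the beads of $\la'$. Thus $\gamma$ is a cobead exactly when $-\gamma$ is not a bead. A hook is a pair $(\beta,\gamma)$ of a bead and a cobead with positive length $\beta+\gamma$. Removing it moves $\beta$ to $-\gamma$, and its leg length is the number of beads passed. We write $\la[\beta\to\beta']$ for the result of moving a bead.

The positive beads and cobeads are the \emph{coordinates} of $\la=(a_1,\dots,a_d\mid b_1,\dots,b_d)$, and $d=d(\la)$ is the Durfee size. We call $(a_1\mid b_1)$ the \emph{outer layer} and put $h(\la)=a_1+b_1$. Removing this hook leaves the \emph{interior} $\la^\circ$. For $\nu\ne\varnothing$, let $\nu+(x)$ and $\nu+(1^y)$ be obtained by lengthening the first row by $x$ and the first column by $y$, respectively. Let $\nu^{x,y}$ have interior $\nu$ and outer layer $(a_1(\nu)+x\mid b_1(\nu)+y)$.

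Put $\br z=q^z+q^{-z}$ and $B_\la=\sum_\beta q^\beta$, summed over the beads. The hook lengths have generating function $H_\la=[B_\la B_{\la'}]_+$, where $[\ ]_+$ keeps positive exponents. So $\w_e(\la)$ is the sum of the coefficients of $H_\la$ at multiples of $e$. If $\nu^{x,y}$ has outer layer $(a\mid b)$, then
\begin{equation}\label{outer}
H_{\nu^{x,y}}=H_\nu+q^{a+b}+[q^aB_{\nu'}+q^bB_\nu]_+ .
\end{equation}
Finally, put $D_\la=B_\la-B_{\la'}=\sum\br{a_i}-\sum\br{b_i}$. Removing an $e$-hook does not change $D_\la$ modulo $q^e-1$, and $\br a\equiv\br b$ exactly when $e$ divides $a+b$ or $a-b$.

\subsection{Signs and supports}
From now on each partition carries a \emph{sign} $\epsilon=\pm1$, and removing an $e$-hook multiplies the sign by $(-1)^{e-1}$. The \emph{support} of $\la$ is the set of cycle types of sign $\epsilon$ on which $\chi^\la\neq0$. It is empty exactly when $\la=\la'$ and $\epsilon=-1$, and then we call $\la$ \emph{null}. Non-null partitions, taken up to conjugation, give linearly independent functions on their coset.

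Write $\la\sim\mu$ if $\la$ and $\mu$ have the same size, sign and support. The pair is \emph{trivial} if $\mu\in\{\la,\la'\}$. A length $e$ \emph{occurs} for $\la$ if it is a part of a cycle type in the support. Let $\partial_e\la$ be the signed sum of the partitions obtained by removing an $e$-hook.

\begin{lemma}\label{tools}
Suppose $\la\sim\mu$ and $e\ge1$.
\begin{enumerate}
\item[(i)] $\partial_e\la$ and $\partial_e\mu$ have the same support. In particular, if $\la$ has exactly one $e$-hook and its removal is non-null, then $\mu$ has an $e$-hook.
\item[(ii)] If $\w_e(\la)>\w_e(\mu)$, then the $e$-core of $\la$ is null. In particular, $D_\la\equiv0\pmod{q^e-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Murnaghan--Nakayama rule. For (ii), let $w=\w_e(\la)$. On types $(e^w,\rho)$ the character $\chi^\mu$ vanishes, whereas $\chi^\la$ is a non-zero multiple of the value of the core at $\rho$, as in \cite[Lemma 3.1]{GLM}.
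\end{proof}

\subsection{The longest cycles}
A non-null $\la\neq\varnothing$ is \emph{regular} if $\la^\circ$ is non-null, and \emph{singular} otherwise. Let $m(\la)$ be the greatest length that occurs. The \emph{depth} of a length $e$, or of an $e$-hook, is $m(\la)-e$. If $\la$ is regular then $m(\la)=h(\la)$.

For self-conjugate $\si\ne\varnothing$ put $c=a_1(\si)$ and $j=a_1(\si)-a_2(\si)$, reading $a_2=-\frac12$ if $d(\si)=1$. Then $c-j$ is the second largest cobead of $\si+(g)$ for $g\ge1$. It is also the second largest bead of $\si$, unless $\si=(1)$.

\begin{lemma}\label{sing}
Up to conjugation, the singular partitions are the $\si+(g)$ of sign $(-1)^{g-1}$, with $\si\neq\varnothing$ self-conjugate and $g\ge1$. Here $m=2c+g-j$. There is one $m$-hook, and removing it leaves the conjugate of $\si^\circ+(j)$, with sign $(-1)^{j-1}$. This is singular if $\si^\circ\ne\varnothing$, and is otherwise a regular row.
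\end{lemma}
\begin{proof}
The interior must be self-conjugate with $\epsilon=(-1)^{h(\la)}$, and $a_1=b_1$ would make $\la$ null. This gives the first claim. The second longest hook is $(c+g,c-j)$, and the rest follows on removing it.
\end{proof}

Now let $\la=\nu^{x,y}$ be regular with outer layer $(a\mid b)$. Its hooks of positive depth are the \emph{row hooks} $(a,\gamma)$ of depth $b-\gamma$, the \emph{column hooks} $(\beta,b)$ of depth $a-\beta$, and the hooks of $\nu$, of depth at least $x+y$. Here $\beta$ and $\gamma$ are beads and cobeads of $\nu$. The longest row and column hooks have depths $y$ and $x$. Removing them leaves $\nu+(1^y)$ and $\nu+(x)$ respectively, which are regular if $\nu$ is.

\begin{lemma}\label{second}
The least positive depth occurring for $\nu^{x,y}$ is $\min(x,y)$, except in the \emph{degenerate} case where, up to conjugation, $\nu=\si+(k)$ is singular and $y=k<x$. In that case it is $\min(x,k+j)$, and removing the row hook of depth $k+j$ leaves a regular partition with outer layer $(c+k\mid c+k)$.
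\end{lemma}
\begin{proof}
If $y<x$, there is one hook of depth $y$, and $\nu+(1^y)$ is null only in the degenerate case. The case $x<y$ is conjugate. Let $x=y$. If $\nu$ is regular, removing both hooks of depth $x$ gives $\pm2\nu^\circ$, which is non-null. If $\nu$ is singular, the two terms are neither equal nor conjugate, and at most one is null.

In the degenerate case, removing $(a,c-j)$ gives the stated outer layer, and the interior is the non-null partition of Lemma~\ref{sing}. Removing the column hook of depth $x$ gives the singular partition $\si+(k+x)$, so these terms cannot cancel.
\end{proof}

We also count cycle types with exactly two cycles, which we call \emph{$2$-types}.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] If $d(\la)=2$, then $\chi^\la$ is non-zero on exactly two $2$-types, namely $(a_1+b_1,a_2+b_2)$ and $(a_1+b_2,a_2+b_1)$.
\item[(ii)] If $\la=(a\mid b)$ with $a>b$, then $\chi^\la(i,a+b-i)$ is $(-1)^{b-1/2}$ for $b<i<a$, and $0$ otherwise.
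\item[(iii)] If $\la=(c+k\mid c)^{x,x}$ and $e=h(\la)-x$, then $\partial_e\la$ is non-zero on $k$ of the $2$-types if $x>k$, and on $\lceil(k+x)/2\rceil$ of them if $x<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts are immediate from the Murnaghan--Nakayama rule. In (iii) the terms are $(c+k+x\mid c)$ and $(c+k\mid c+x)$, from hooks of leg lengths $c+x-\frac32$ and $c+\frac12$. By (ii), on their common range they cancel if $x>k$ and add if $x<k$.
\end{proof}

\section{The exceptional pairs}

We give $k$-twin pairs the sign $(-1)^{k-1}$. Two further families, of sign $-1$, are attached to each self-conjugate $3$-core $\kappa$. Let $t\in\{-\hf1,\hf1,\hf5,\hf7,\hf{11},\hf{13},\dots\}$ be its largest bead. The beads of $\kappa$ are $t-3i$, $-\hf3-3i$ and $-t-3-3i$ for $i\ge0$. Put $\si_t=\kappa[-\hf3\to\hf3]$ and
\begin{align*}
U_t&:\quad \pi=\si_t[t\to t+6],&\pi_1&=\kappa[t\to t+3][-\hf9\to\hf3];\\
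V_t&:\quad \xi=\si_t[t-3\to t+3],&\xi_1&=\kappa[t\to t+3][-\hf3\to\hf9].
\end{align*}
A pair is \emph{exceptional} if, up to conjugating either member, it is a twin pair or some $U_t$ or $V_t$.

\begin{main}\label{C}
Every non-trivial pair $\la\sim\mu$ of non-null partitions is exceptional, and its members are not both singular.
\end{main}

We collect the properties of these pairs that the proof uses.

\subsection{Twin pairs}\label{twins}
Call $\beta+\frac k2$ the centre of a move between $\beta$ and $\beta+k$. For the base $\si$ of a $k$-twin pair, the addable $k$-hooks have centres $\pm u,\pm v$ with $u>v\ge0$, and a removable one has centre $0$. Let $\si\neq\varnothing$. The pair is
\[
\nu=\si+(k),\qquad \nu_1=\si[p\to p+k],\qquad\text{where } u=c+\tfrac k2,\ v=p+\tfrac k2,
\]
and $\nu$ is singular. For $\si=(1)$, $\nu_1$ is $(2,2)$ or $(3,2)$. Suppose $\si\ne(1)$. Then $c-k$ is a bead unless $(c,k)=(\hf3,3)$. At most one bead lies strictly between $c-k$ and $c$, since two such beads would start hooks with centres $v$ and $-v$, forcing $2c\le k-3$. So $j\le k$, and $\nu_1$ has outer layer $(c+k-j\mid c)$. If $j<k$ then $p=c-j$, and if $j=k$ then $p+k<c$.

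Let $\delta=1$ if $k=3$ and $\delta=0$ if $k=4$. Listing addable and removable hooks gives
\begin{equation}\label{R}
(q^{k/2}-q^{-k/2})B_\si=\br u+\br v-\delta,\qquad\text{whence}\qquad H_\nu-H_{\nu_1}=q^{2u}-q^{2v}-\delta(q^u-q^v).
\end{equation}
Suppose $\la$ and $\mu$ have interiors $\nu$ and $\nu_1$, and outer layers $(a\mid b)$ and $(b+k\mid a-k)$. Substituting \eqref{R} in \eqref{outer} gives
\begin{equation}\label{diff}
H_\la-H_\mu=H_\nu-H_{\nu_1}+(q^a-q^b)\br c-(q^{b+k}-q^{a-k})\br p-\delta(q^{a-k/2}-q^{b+k/2}).
\end{equation}
The same holds with $\nu_1'$ and $-p-k$ in place of $\nu_1$ and $p$.

\subsection{The pairs $U_t$ and $V_t$}\label{UV}
For $t\ge\hf5$, the partition $\si_t$ has $c=t$ and $j=\min(3,t-\hf3)$, and is not a $4$-core. It is the base of a $3$-twin pair with $\nu_1=\omega:=\kappa[-\hf3\to\hf9]$. The partition $\pi=\si_t+(6)$ is singular, and $\pi_1=\omega'+(3)$ has outer layer $(t+3\mid t+3-j)$.

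The exceptional pairs with both members regular are
\begin{equation}\label{reg}
\{(3),(2,1)\},\quad\{(4),(3,1)\},\quad U_{-1/2}=\{(6,3),(5,2,2)\},\quad U_{1/2}=\{(7,3),(5,2,2,1)\},\quad V_t
\end{equation}
up to conjugation. The interiors of $V_t$ form a twin pair, which determines $t$. No member of any $U_t$ or $V_t$ has an outer layer of the form $(b\mid b)$.

\subsection{Extensions}
An \emph{extension} with base $\tau=\tau'$ and length $\ell$ is a partition $\rho=\tau[\beta\to\beta+\ell]$ of sign $(-1)^{\ell-1}$. It is never null, and $D_\rho=\br{\beta+\ell}-\br\beta$. If $\rho\neq\rho'$, then $D_\rho$ and the sign determine $\tau$ and $\ell$. The partitions $\pi_1$ and $\xi_1$ are not extensions, since for them $D$ involves four brackets. This gives the first part of the next lemma.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] Let $\rho\ne\rho'$ be an extension with base $\tau$ and length $\ell$, lying in an exceptional pair. Then either $\ell\in\{3,4\}$ and the pair is a twin pair with base $\tau$, or $\ell=6$ and $\rho$ is $\pi$ or $\xi$ up to conjugation.
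\item[(ii)] Let $\si\ne\varnothing$ be the base of a $3$-twin pair, and let $\bar\nu_1\in\{\nu_1,\nu_1'\}$. If $\si+(4)$ and $\bar\nu_1+(1)$ form a $4$-twin pair, then $\si\in\{(1),(2,1),(2,2)\}$ and $\bar\nu_1=\nu_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), if $j=3$ then $\bar\nu_1+(1)$ differs from $\si$ in two beads. If $j<3$ and $c\ge\hf5$, then $c-j$ and $c-3$ are both beads, contrary to \S\ref{twins} for $k=4$. So $c\le\hf3$, and the three cases are checked directly.
\end{proof}

\section{Proof of Theorem \ref{C}}

We use induction on $n$. Let $\la\sim\mu$ be a non-trivial pair of non-null partitions of $n$, and let $m=m(\la)=m(\mu)$. We conjugate either partition when convenient. If $\la$ has exactly one hook of depth $i$, let $\la^{(i)}$ be the result of removing it. The depth $i$ is \emph{simple} if this holds for both $\la$ and $\mu$. Then $\la^{(i)}\sim\mu^{(i)}$, so by induction this pair is null, trivial or exceptional.

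Several cases end in explicit pairs. These are the numbered rows of the table in \S\ref{table}, where each is shown to have different supports.

\subsection{Both partitions are singular}
Remove the $m$-hooks as in Lemma~\ref{sing}. A regular row has a full cycle in its support and a singular partition does not, so the results are both rows or both singular. By induction they form a trivial pair. Hence $\si^\circ$ and $j$ agree, and so do $\si$ and $g$. This contradicts non-triviality.

\subsection{Both are regular, with empty interiors}
Let $\la=(n-r,1^r)$ and $\mu=(n-r',1^{r'})$ with $r<r'\le(n-1)/2$. If $r\ge1$, the type $(n-r-1,r,1)$ is in the support of $\la$ only. If $r=0$ and $n\ge5$, then $\chi^\la$ has no zeros, but $\chi^\mu$ vanishes on $(n-2,1,1)$ or $(n-3,2,1)$. What remains is the first two pairs of \eqref{reg}.

\subsection{Both are regular, with regular interiors}
The interiors satisfy $\nu\sim\nu_1$, so $h(\nu)=h(\nu_1)$. By Lemma~\ref{second} we may take $\la=\nu^{x,y}$ and $\mu=\nu_1^{x,y}$ with $x\ge y$ and $\nu\ne\nu_1$. If $x=y$ then also $\nu_1\neq\nu'$, so the interiors appear in \eqref{reg}. This gives rows 12--16.

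Let $x>y$. Then $\nu+(1^y)\sim\nu_1+(1^y)$ is a second pair of distinct regular partitions. Comparing outer layers shows that the two pairs cannot both be conjugate pairs, so one of them is in \eqref{reg}. They have the same interiors and different sizes, so neither is a $V_t$.

If $\nu$ and $\nu_1$ are hooks of size $s$ with leg lengths $r<r'$, the possibilities for $(s,r,r',y)$ are
\[
(2,0,1,1),\ (2,0,1,2),\ (3,0,2,1),\ (3,0,1,1),\ (3,1,2,1),\ (4,0,2,1),\ (4,0,1,2).
\]
These are rows 1--7, together with $U_{-1/2}$ and $V_{-1/2}$. Otherwise one pair is $U_{\pm1/2}$ and the other is a conjugate pair. Comparing outer layers gives $y=3$, and we obtain rows 8--11.

\subsection{Both are regular, with singular interiors}
By induction $\la=\nu^{x,y}$ and $\mu=\nu^{x',y'}$ with $\nu=\si+(k)$ and $x+y=x'+y'$. If neither is degenerate, then $(x',y')=(y,x)$, say with $x<y$. Then $\nu+(x)\sim\nu+(1^x)$ is a non-trivial pair of singular partitions, which is impossible.

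So let $y=k<x$. By Lemma~\ref{second}, $x\ge k+2j$ and $\{x',y'\}=\{k+j,x-j\}$. The partition $\la^{(k+j)}$ is regular with outer layer $(c+k\mid c+k)$. If $y'<x'$, then $\mu^{(k+j)}$ is singular with longest cycle $2c+k\ne2c+2k$. If $x'<y'$, then $\mu^{(k+j)}=\si+(2k+j)$. By \S\S\ref{twins}--\ref{UV} its partner has this outer layer only if $\si=(1)$ and $k=1$, giving row 17 or $U_{1/2}$.

There remains $x=k+2j$ and $x'=y'=k+j$. The next hook of $\mu$ has depth $k+2j$ and is unique. Every row hook of $\la$ of depth greater than $k$ has non-null removal, so none has depth strictly between $k+j$ and $k+2j$.

Suppose $\la$ has two hooks of depth $k+2j$, that is, of length $e=2c+2k$. As $2j\le2c+1$, we have $h(\la)\le 2e$ and so $\w_e(\la)>\w_e(\mu)$. But $D_\la=\br{c+2k+2j}-\br c\not\equiv0\pmod{q^e-1}$, contrary to Lemma~\ref{tools}(ii).

So this depth is simple, and $\si+(2k+2j)\sim\rho$, where $\rho$ is regular with outer layer $(c+k\mid c+k+j)$. A twin partner has $c$ in its outer layer unless $\si=(1)$, which gives row 17. For $\pi_1$ to have this outer layer, up to conjugation, we need $t\in\{\hf5,\hf7\}$. Then $a_1-b_1$ and $a_2-b_2$ have opposite signs for $\pi_1$, but both are negative for $\rho$.

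\subsection{Both are regular, and only $\la^\circ$ is singular}
By induction $\la=\nu^{x,y}$ and $\mu=\nu_1^{x',y'}$, where $\nu=\si+(k)$ and $\{\nu,\nu_1\}$ is a twin pair or $U_t$ (with $k=6$). We have $x'+y'=x+y+j$. Write $\bar\nu_1$ for $\nu_1$ or $\nu_1'$.

\smallskip\noindent\emph{Case 1: $y<x$ and $y\ne k$.} The depth $y$ is simple. The longest cycles of $\la^{(y)}$ and $\mu^{(y)}$ are $2c-j+\max(k,y)$ and $2c-j+k+y$, which differ.

\smallskip\noindent\emph{Case 2: $x<y$.} Now $\si+(k+x)\sim\bar\nu_1+(x)$, and the latter is regular. By Lemma~\ref{ext}(i), $(k,x)$ is $(3,1)$ or $(3,3)$, since $\si_t$ is not a $4$-core for $t\geq\hf5$.

If $x=1$, then $\si\in\{(1),(2,1),(2,2)\}$ and $\mu=\nu_1^{1,y+j}$ by Lemma~\ref{ext}(ii). The second column hook of $\mu$ has depth $2,2,3$ respectively. For the first two bases this forces $y=2$. Then $\la^{(2)}$ is an extension of length $1$ and Durfee size $1$, while $d(\mu^{(2)})=2$, contrary to Lemma~\ref{ext}(i). For $\si=(2,2)$, the depth $2$ occurs only for $\la$ if $y=2$, and the depth $3$ occurs only for $\mu$ if $y\ge3$.

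If $x=3$, then $\si=\si_t$ and $\mu=(\omega')^{3,y+j}$. After $3$, the next depths occurring for $\la$ and $\mu$ are $\min(y,6+j)$ and $3+j$, so $y=3+j$. Then $\la^{(y)}$ is an extension of length $j\le3$ whose base has more than one $3$-hook if $j=3$. So the pair at depth $y$ is trivial. But $c$ is a coordinate of $\mu^{(y)}$ and not of $\la^{(y)}$.

\smallskip\noindent\emph{Case 3: $y=k<x$.} If $x<k+j$, then $\si+(k+x)\sim\bar\nu_1+(x)$ with $k+x\ge7$, which is impossible. If $x>k+j$, the depth $k+j$ is simple and gives two regular partitions. Only $\la^{(k+j)}$ has an outer layer of the form $(b\mid b)$, which contradicts \S\ref{UV}. So $x=x'=y'=k+j$.

If $k=6$, the depth $12$ is simple, through the row hooks with cobeads $c-6$ in $\la$ and $c-3$ in $\mu$. The outer layers left are $(c+6\mid c+6)$ and $(c+3\mid c+9)$, and $\mu^{(12)}$ is not an extension. Such a pair is neither trivial nor exceptional.

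If $d(\si)=1$, put $e=m-x$. One term of $\partial_e\la$ is a hook, non-zero on at least $k+1$ of the $2$-types. The other has Durfee size $2$ and cancels at most one of these, since $\chi^\la(e,e,c+\frac12)=\pm2$. So at least $k$ remain. The two terms of $\partial_e\mu$ are non-zero on at most three $2$-types in all. If $k=3$ they are non-zero on at most two, as $\nu_1\in\{(2,2),(3,3),(3,3,2)\}$. This is a contradiction.

Otherwise we apply \eqref{diff} with $a=c+2k+j$ and $b=c+k$. Let $j<k$ and $e=2c+2k-j$. The term $-q^e$ appears, and no term with positive coefficient has exponent divisible by $e$. So $\w_e(\mu)>\w_e(\la)$, although $D_\mu\equiv\br{c+k-j}-\br{c+k+j}\not\equiv0$. Let $j=k$, so that
\[
H_\la-H_\mu=q^{2c+3k}+q^{3k}-q^k-q^{2v}-\delta(q^u-q^v+q^{u+6}-q^{u+3}).
\]
Take $e=12$ if $k=4$, and $e=u+3$ if $k=3$. Then $\w_e(\la)>\w_e(\mu)$. Removing from $\la$ the hook $(a,-c)$ of length $e$, respectively the hook $(a,c)$ of length $2e$, leaves a self-conjugate partition. Such partitions have even $e$-weight when $e$ is even. Hence the $e$-core of $\la$ has sign $+1$, contrary to Lemma~\ref{tools}(ii).

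\smallskip\noindent\emph{Case 4: $x=y$.} Here $\{x',y'\}=\{x,x+j\}$, and
\[
\Phi:=\partial_{m-x}\la=\pm(\nu+(x))\pm(\nu+(1^x))
\]
has the same support as $\mu^{(x)}=\bar\nu_1+(x)$. If $x=k$, the second term is null. By Lemma~\ref{ext}(i), $k=3$, $\si=\si_c$ and $\bar\nu_1=\omega'$, so our pair is $V_{c+3}$.

Let $x\ne k$. If $k=6$ we have rows 24 and 25. If $d(\si)=1$, Lemma~\ref{count} forces $(k,x)=(3,1)$, giving $V_{1/2}$, $V_{5/2}$ and rows 18 and 19. If $\si=(2,2)$ we have $V_{7/2}$ or rows 20--23. So we may assume that $\{\nu,\nu_1\}$ is a twin pair with $c\ge\hf5$ and $d(\si)\ge2$. Put $b=c+x$ and $e=b+c$.

Suppose $\mu=\nu_1^{x+j,x}$, or $j=k$. Then \eqref{diff} applies with $a=b+k$, if necessary after replacing $\nu_1,p$ by $\nu_1',-p-k$. In either case $|p|<c$ and $|p|\ne|c-k|$, by \S\ref{twins}. We obtain
\[
H_\la-H_\mu=H_\nu-H_{\nu_1}+(q^{b+k}-q^b)(\br c-\br p).
\]
This contains $-q^e$, and no term with positive coefficient has exponent divisible by $e$. However, $D_\mu\equiv\br{c-k}-\br c+\br{p+k}-\br p$, and the first bracket cannot cancel because $e>2c$. This contradicts Lemma~\ref{tools}(ii).

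Suppose finally that $j<k$ and $\mu^{(x)}=\si[p\to p+k+x]$. This has an $e$-hook only if $k=2j$, and its removal is then the null partition $\si[p\to-p]$. On the other hand $\partial_e\Phi$ contains $\si[c\to k-c]$, which is not self-conjugate. This term cannot cancel, since every other term has a coordinate greater than $c$. So $e$ occurs for $\Phi$ but not for $\mu^{(x)}$, a contradiction.

\subsection{$\la$ is singular and $\mu$ is regular}
Write $\la=\si+(g)$ and $\tau=\si^\circ$. By Lemma~\ref{sing}, $\mu^\circ\sim\tau+(k)$ for some $k\geq1$.

Suppose first that $\tau=\varnothing$, so $\la=(k+g,1^{k-1})$. By induction $\mu=\nu^{x,y}$, where $\nu$ is $(k)$, $(2,1)$ or $(3,1)$. Comparing $2$-types by Lemma~\ref{count} gives $g\in\{3,4\}$ and $\{x,y\}=\{1,g-2\}$. The resulting pairs are twin pairs or rows 26--31.

Now let $\tau\ne\varnothing$, so that $\la=\tau^{k+g,k}$. From here on $c$ is the largest bead of $\tau$, the set $Y$ consists of those $i$ for which $c-i$ is a bead of $\tau$, and $j=\min(Y\setminus\{0\})$. This agrees with our earlier $j$ for $\tau$, except that now $j=2$ if $\tau=(1)$.

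The row hooks of $\la$ have the depths $i\in Y$, and leave the conjugates of the extensions
\[
\rho_i=\tau[c-i\to c+k].
\]
The column hooks have the depths $g+i$, and the first leaves $\tau+(k+g)$. The hooks of $\tau$ have depth at least $g+k$. In particular, the least positive depth that occurs is $\min(g,j)$.

\smallskip\noindent\emph{Case 1: $\mu=(\tau+(k))^{x,y}$.} Here $x+y=g$. If $y\ne k$, the row hook of $\mu$ of depth $y$ leaves a singular partition $\zeta$. It is an extension of length $|y-k|$ with a base other than $\tau$. By Lemma~\ref{ext}(i), $\zeta\sim\rho_y$ requires $\rho_y$ to be self-conjugate and $|y-k|=3$. Thus
\begin{equation}\label{star}
\zeta\sim\rho_y\quad\text{implies}\quad c=\hf3\text{ and }y=k+3.
\end{equation}
If $k\ne y<x$, then $y=j$ by Lemma~\ref{second}. This contradicts \eqref{star}, as $j\le2$ when $c=\hf3$.

Suppose $x=y\ne k$. Then $x=j$, and $\Phi=\pm(\tau+(k+j))\pm\zeta$ has the same support as $\rho_j$. If $\tau=(1)$, or if $d(\tau)=k=1$, this contradicts Lemma~\ref{count}. Otherwise put $e=2c+k-j$. The only $e$-hook of $\rho_j$ is $(c+k,c-j)$, and its removal is null. The same hook of $\zeta$ has non-null removal. It gives the only term of $\partial_e\Phi$ having $c+j$ but not $c+k$ as a coordinate, so it does not cancel. This is a contradiction.

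So $x<y$ or $y=k$. The case $\tau=(1)$, $y=k=1$ gives a twin pair or row 32. In all other cases Lemma~\ref{second} gives $x=j$, and removing hooks of depth $j$ gives $\tau+(s)\sim\rho_j$ with $s=k+j$. By Lemma~\ref{ext}(i) this is an $s$-twin pair with base $\tau$. If $y=k$, then $g=s$, the partition $\si$ has as many $g$-hooks as $\tau$, and $\mu=\si[c\to c+g]$. So we have a twin pair.

Let $y\ne k$, so that $y>j$. After $j$, the hooks of $\mu$ have depth at least $\min(y,s+j)$. If $s\in Y$ it follows that $y\le s$. Then the depth $y$ occurs for $\mu$ and is simple, contrary to \eqref{star}. So $s\notin Y$, which means $(c,s)=(\hf3,3)$ and $Y=\{0,j,4,5,\dots\}$. For $\tau=(2,1)$, comparing depths gives $y=4$, and the pair is $U_{5/2}$. For $\tau=(2,2)$, the column hooks of $\mu$ have depths $1,4,7,\dots$, so $y$ is $4$ or $5$. This gives row 33 or $U_{7/2}$.

\smallskip\noindent\emph{Case 2: $\mu=\nu_1^{x,y}$, where $\{\tau+(k),\nu_1\}$ is a twin pair.} Let $\tau=(1)$. Then $x+y=g+1$ and $\min(x,y)=\min(g,2)$, which gives twin pairs and rows 34--38. For all other $\tau$ we have $\{x,y\}=\{g,j\}$.

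If $g<j$, then $\tau+(k+g)\sim\bar\nu_1+(g)$. Lemma~\ref{ext} gives $\tau=(2,1)$, $k=3$ and $g=1$, which is row 39.

If $g>j$, then $\rho_j\sim\bar\nu_1+(j)$, and the latter is regular. As $c$ is both a bead and a cobead of $\rho_j$, this pair is trivial only if $j<k$ and $\bar\nu_1=\nu_1$. If it is not trivial, then $k+j=6$ by Lemma~\ref{ext}(i). For $k=4$ this needs $\tau=(2,1)$ and $\rho_j=(6,3)$, but $\bar\nu_1+(2)$ is not its partner. So $k=3$, $\tau=\si_c$ and $\bar\nu_1=\omega$.

Thus $\mu=\nu_1^{j,g}$ with $g\ge j$, and its outer layer is $(c+k\mid c+g)$. If $g=k$, then $\mu=\si[p\to p+k]$ and we have a twin pair. Three subcases remain.

(a) \emph{$k=3<g$ and $\tau=\si_c$ with $c\geq\hf5$.} If $g=6$ the pair is $U_{c+3}$. Otherwise take $i=g$ if $g\le5$ and $g\ne c-\hf3$, and take $i=6$ if not. From the list of beads of $\kappa$, the depth $i$ is simple. The partition $\la^{(i)}$ is an extension of length at least $7$ and is not self-conjugate, while $\mu^{(i)}$ is not an extension. This contradicts Lemma~\ref{ext}(i).

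(b) \emph{$j<k$, $j<g\ne k$, and we are not in} (a). If $g<k$, the depth $g$ is simple, and $\la^{(g)}=\tau+(k+g)$ lies in no exceptional pair. But $c+k+g$ is not a coordinate of $\mu^{(g)}$. If $g>k$, the depth $k$ occurs for $\mu$, so it is simple and $\rho_k\sim\mu^{(k)}$. This pair is not trivial, since $c$ is not a bead of $\mu^{(k)}$. By Lemma~\ref{ext}(i) we would be in (a).

(c) \emph{$g=j<k$.} By \eqref{outer} and \eqref{R},
\[
H_\la-H_\mu=q^{2u+k+j}+q^{2c}+q^{2j}+q^j-q^{2u-j}-q^{2v}-q^{k+j}-q^k-\delta(q^{u+j}-q^v).
\]
If $k=2j$, then $\tau$ is a $2$-core, and the $2$-quotients of $\la$ and $\mu$ have components $(2),(1)$ and $(1^3),\varnothing$, up to conjugation. So the length $6$ occurs only for $\mu$. If $k\ne2j$ and $2c>3j$, put $e=2u-j$. Then $\w_e(\mu)>\w_e(\la)$, although $D_\mu\equiv\br c-\br{c+j}\not\equiv0$. The cases left are $\tau=(2,2)$ with $k=3,4$; $\tau=(2,1)$ with $k=3$; and $\tau=(3,1,1)$ or $(5,3,3,1,1)$ with $k=4$. These are rows 40--44.

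\smallskip\noindent\emph{Case 3: $\mu=\pi_1^{x,y}$, with $k=6$ and $\tau=\si_c$.} Again $\{x,y\}=\{g,j\}$. If $g\ne j$, the depth $i=\min(g,j)$ is simple, and $\la^{(i)}$ is an extension of length at least $7$. So the pair at depth $i$ is trivial. If $i=g$, only $\la^{(i)}$ is singular. If $i=j$, only $\la^{(i)}$ has $c$ as both a bead and a cobead. Hence $g=j$, which is row 45.

This completes the proof of Theorem~\ref{C}.\qed

\section{Main results for the alternating group}

If $\chi^\la$ covers $\eta\in\Irr(A_n)$, then $\Van(\eta)=\Van(\chi^\la)\cap A_n$ \cite[Proposition 4.1]{GLM}. By Theorem~\ref{C} with $\epsilon=1$, non-conjugate characters with the same zeros therefore come from a $3$-twin pair.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\si$ be the base of the pair. The signed sum of the characters obtained by adding a rim $3$-hook to $\si$ vanishes on all types without a $3$-cycle, and conjugate partitions appear in it with the same sign. Evaluate it at the identity. If there are four terms, then $\chi^\la(1)=\chi^\mu(1)$ and neither partition is self-conjugate. If there are three, say with $\mu=\mu'$, then $\chi^\mu(1)=2\chi^\la(1)$. In both cases $\eta(1)=\theta(1)$.
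\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The base $\si$ has a self-conjugate $3$-core $\kappa$, and its $3$-quotient is $(\varnothing,(l^l),\varnothing)$ for some $l\ge0$. The pair has weight $l^2+1$.

Consider the partitions with $3$-core $\kappa$. If such a partition has quotient $(\alpha,\beta,\gamma)$, identify its character, multiplied by its $3$-sign, with the product of Schur functions $s_\alpha(x)s_\beta(y)s_\gamma(z)$. We write these in the power sums $x_r,y_r,z_r$. By the Murnaghan--Nakayama rule on the abacus, removing a $3r$-cycle acts as $r(\partial/\partial x_r+\partial/\partial y_r+\partial/\partial z_r)$. Dually, multiples of $x_r+y_r+z_r$ vanish on $3$-regular classes.

Let $S=s_{(l^l)}(y)$. On $A_n$ our two characters are non-zero multiples of $(x_1+z_1)S$ and $y_1S$. Fix a cycle type with exactly $r$ cycles of length $3$. Let $G$ be obtained from $S$ by removing its cycles of lengths $6,9,\dots$. The two values are those of
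\[
2rG^{(r-1)}-y_1G^{(r)}\qquad\text{and}\qquad rG^{(r-1)}+y_1G^{(r)}
\]
on the remaining $3$-regular type, where derivatives are taken in $y_1$.

If $l\le1$, then $G\in\{0,1,y_1\}$. For each $r$ the two expressions are both zero or are non-zero multiples of each other, so the vanishing sets agree.

If $l\ge3$, take cycles of lengths $3(2l-1),3(2l-3),\dots,21$ (none if $l=3$), then $9,6,6,3$, and fixed points. The character $\chi^{(3,3,3)}$ takes the value $2$ on $(3,2,2,1,1)$ and $0$ on $(3,2,2,2)$, so $G=\pm y_1^2$. The first expression is $0$. The second is $\pm3y_1^2$, which is non-zero at the identity. So the vanishing sets differ.

Let $l=2$, and let $t$ be the largest bead of $\kappa$. If $t\ge\hf{11}$, both partitions have exactly one hook of the odd length $2t$. Removing it gives the pair for $t-3$, up to conjugation. For $t=\hf5$ and $t=\hf{13}$, the Murnaghan--Nakayama rule gives
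\begin{align*}
\chi^{(8,4,4,3,1)}&=6, & \chi^{(6,6,4,3,1)}&=0 &&\text{on }(7,4,3,2,1^4),\\
\chi^{(10,6,6,5,5,3,1)}&=0, & \chi^{(8,8,6,5,5,3,1)}&=18 &&\text{on }(11,8,5,3,2^3,1^3).
\end{align*}
Hence only $t=-\hf1,\hf1,\hf7$ remain, and these give the three listed pairs. Three pairs of weight $5$ with equal vanishing sets are recorded in \cite[\S6]{McD}, so all three do occur.
\end{proof}

\section{Pairs with different vanishing behaviour}\label{table}

Each row below gives a \emph{witness} that $\la\not\sim\mu$. This is either a cycle type of sign $\epsilon$ on which exactly one of the characters vanishes, or an integer $e$ for which Lemma~\ref{tools}(ii) fails. In the second case the $e$-weights differ, and the partition of larger weight has non-null $e$-core. Throughout, $x\ge1$ and $n=|\la|$. In rows 24, 25 and 45 we have $t\ge\hf5$ and $j=\min(3,t-\hf3)$.

{\footnotesize
\begin{longtable}{rllcl}
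\toprule
&$\la$&$\mu$&$\epsilon$&witness\\ \midrule\endhead
1&$(N,3)$, $N\ge4$, $N\ne6$&$(N-1,2,2)$&$(-1)^n$&$(N-4,3,3,1)$; $(N-2,2,2,1)$ if $N\le5$\\
2&$(N,3,1)$, $N\ge5$&$(N-1,2,2,1)$&$(-1)^n$&$(N-1,2,2,1)$\\
3&$(N,4)$, $N\ge5$&$(N-2,2,2,2)$&$(-1)^n$&$(N-1,2,2,1)$\\
4&$(N,4)$, $N\ge6$&$(N-1,3,2)$&$(-1)^n$&$(N-1,2,2,1)$\\
5&$(N,3,2)$, $N\ge4$&$(N-1,2,2,2)$&$(-1)^n$&$(N-1,4,1,1)$\\
6&$(N,5)$, $N\ge6$&$(N-2,3,2,2)$&$(-1)^n$&$(N-1,4,1,1)$\\
7&$(N,5,1)$, $N\ge7$&$(N-1,4,2,1)$&$(-1)^n$&$(N-1,2,2,1^3)$\\
8&$(N,7,4,1,1)$, $N\ge10$&$(N-1,6,3,3,1,1)$&$(-1)^{n-1}$&$(N-1,7,1^7)$\\
9&$(N,4,4,1,1)$, $N\ge7$&$(N-1,3,3,3,1,1)$&$(-1)^{n-1}$&$(N-1,5,2,1^4)$\\
10&$(N,8,4,1,1)$, $N\ge11$&$(N-2,6,3,3,2,1,1)$&$(-1)^n$&$(N,8,3,1^3)$\\
11&$(N,5,4,1,1)$, $N\ge8$&$(N-2,3,3,3,2,1,1)$&$(-1)^n$&$(N,5,3,1^3)$\\
12&$(3)^{x,x}$&$(2,1)^{x,x}$&$+$&$x+2$; $(2,2,1^6)$ if $x=2$\\
13&$(4)^{x,x}$&$(3,1)^{x,x}$&$+$&$x+3$; $3$ if $x=3$\\
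14&$(6,3)^{x,x}$&$(5,2,2)^{x,x}$&$-$&$x+5$; $(10,5,5,1^4)$ if $x=4$\\
15&$(7,3)^{x,x}$&$(5,2,2,1)^{x,x}$&$+$&$x+7$; $7$ if $x=5$\\
16&$\xi^{x,x}$&$\xi_1^{x,x}$&$+$&$x+\max(2t,t+\hf9)$, unless this is $h(\xi)$\\ \midrule
17&$(N,3)$, $N\ge5$, $N\ne7$&$(N-2,2,2,1)$&$(-1)^{n-1}$&$N-3$; $(4,2,2)$ if $N=5$\\
18&$(6,6,2)$&$(4,4,4,1,1)$&$-$&$3$\\
19&$(7,7,2,2)$&$(7,4,4,3)$&$-$&$6$\\
20&$(5,2)^{x,x}$, $x\ne2$&$(4,3)^{x+1,x}$&$-$&$x+4$\\
21&$(5,2)^{x,x}$&$(4,3)^{x,x+1}$&$-$&$x+4$; $6$ if $x=1$\\
22&$(6,2)^{x,x}$, $x\ne4$&$(5,3)^{x+1,x}$&$-$&$x+4$; $6$ if $x=1$\\
23&$(6,2)^{x,x}$&$(5,3)^{x,x+1}$&$-$&$x+5$; $6$ if $x=2$\\
24&$\pi^{x,x}$, $x\ne6$&$\pi_1^{x,x+j}$&$-$&$2t+x$; $8$ if $(t,x)=(\hf5,1)$\\
25&$\pi^{x,x}$&$\pi_1^{x+j,x}$&$-$&$2t+x+3$; $(6,3^3,1^{n-15})$ if $x=j=3$\\ \midrule
26&$(k+3,1^{k-1})$, $k\ge3$&$(k+1,k+1)$&$+$&$(k,k,1,1)$\\
27&$(k+4,1^{k-1})$, $k\ge3$&$(k+2,k+1)$&$-$&$(k+1,k,1,1)$\\
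28&$(k+4,1^{k-1})$, $k\ne1,3$&$(k+1,k+1,1)$&$-$&$(k,k,2,1)$\\
29&$(7,1^3)$&$(4,4,2)$&$+$&$3$\\
30&$(7,1,1)$&$(4,3,2)$&$-$&$(4,3,1,1)$\\
31&$(8,1^3)$&$(5,4,2)$&$-$&$4$\\
32&$(N+1,2)$, $N\ge6$&$(N,3)$&$(-1)^{n-1}$&$(N-2,4,1)$\\
33&$(9,3,3,1)$&$(5,5,3,1^3)$&$+$&$(4,4,1^8)$\\
34&$(g+4,2,1,1)$, $g\ge4$&$(g+1,3,3,1)$&$(-1)^{g-1}$&$(g,4,4)$\\
35&$(g+5,2,1^3)$, $g\ge3$&$(g+2,4,3,1)$&$(-1)^{g-1}$&$(g,5,5)$\\
36&$(g+5,2,1^3)$, $g\ge5$&$(g+1,3,3,2,1)$&$(-1)^{g-1}$&$(g,5,5)$\\
37&$(5,2,1,1)$&$(3,3,3)$&$+$&$3$\\
38&$(6,2,1^3)$&$(4,4,3)$&$+$&$4$\\
39&$(6,3,2,1,1)$&$(4,4,4,1)$&$+$&$4$\\
40&$(6,3,3,1,1)$&$(5,5,4)$&$+$&$(4,4,1^6)$\\
41&$(7,3,3,1^3)$&$(6,6,4)$&$+$&$5$\\
42&$(7,3,2,1,1)$&$(5,4,4,1)$&$-$&$5$\\
43&$(10,4,2,2,1^3)$&$(7,5,5,2,1,1)$&$+$&$7$\\
44&$(12,6,4,4,2,2,1^3)$&$(9,7,7,4,2,2,1,1)$&$+$&$7$\\
45&$\si_t^{6+j,6}$&$\pi_1^{j,j}$&$(-1)^{j-1}$&$7,8,6$ for $j=1,2,3$\\
\bottomrule
\end{longtable}}

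In the excluded case of row 16, the witness is $3,3,5,7$ for $t=-\hf1,\hf1,\hf5,\hf7$, and $9$ for $t\ge\hf{11}$.

A cycle type is checked by removing its long cycle first. In row 2, for example, if $N\ge6$ then $\mu$ has no $(N-1)$-hook, while $\la$ has one, leaving $\chi^{(2,2,1)}(2,2,1)=1$. For $N=5$ the two values are $-2$ and $0$. An integer is checked using \eqref{outer} and $D$. In row 14, for example,
\[
H_\la-H_\mu=q^{x+5}+q^5-q^{x+2}-q^2,\qquad D_\la\equiv\br{\hf{11}}-\br{\hf7}\pmod{q^{x+5}-1},
\]
and the last expression is zero only for $x=4$.

For the rows involving $t$, the list of beads of $\kappa$ gives
\[
H_\xi-H_{\xi_1}=q^{|2t|}-q^{t+9/2},\qquad H_\pi-H_{\pi_1}=q^{2t+6}-q^{|t-3/2|},
\]
so it remains to count row and column hooks of length $e$. In row 16 with $t\ge\hf{11}$, $\la$ has two and $\mu$ has one, and $D_\la\equiv\br{t+3}-\br t$. In row 24, and in row 25 with $j=3$, $\la$ has one and $\mu$ has two, and the term $\br{\hf3}$ of $D_\mu$ cannot cancel. In row 25 with $j<3$, $\la$ has one and $\mu$ has none, and $D_\la$ retains a term $\br{\hf1}$.

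The remaining cases with $t\ge\hf{11}$ are read from the $3$-quotients of $\la$ and $\mu$. Their non-empty components are $(1^3),(1)$ and $(1^2),(2)$ in row 16 with $x=3$; $(2,2),(1)$ and $(2,1),(1^2)$ in row 25 with $x=3$; and $(2),(1),(1)$ and $(1^2),(1^2)$ in row 45.

\begin{thebibliography}{MFO}
\bibitem[B04]{B04} V.~A.~Belonogov, On the irreducible characters of the groups $S_n$ and $A_n$, \emph{Siberian Math. J.} 45 (2004), 806--820.
\bibitem[B07a]{B07a} V.~A.~Belonogov, Irreducible characters with equal roots in the groups $S_n$ and $A_n$, \emph{Algebra and Logic} 46 (2007), 1--15.
\bibitem[B07b]{B07b} V.~A.~Belonogov, Certain pairs of irreducible characters of the groups $S_n$, \emph{Proc. Steklov Inst. Math.} 259, suppl.~2 (2007), S12--S34.
\bibitem[B11]{B11} V.~A.~Belonogov, On irreducible characters of the group $S_n$ that are semiproportional on $A_n$ or $S_n\setminus A_n$. VII, \emph{Trudy Inst. Mat. i Mekh. UrO RAN} 17 (2011), no.~1, 3--16.
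\bibitem[GLM]{GLM} E.~Giannelli, S.~Law and E.~McDowell, Degrees and prime power order zeros of characters of symmetric and alternating groups, \emph{Bull. Lond. Math. Soc.}, doi:10.1112/blms.70160; arXiv:2504.02686.
\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.
\bibitem[McD]{McD} E.~McDowell, Characters and spin characters of alternating and symmetric groups determined by values on $l'$-classes, \emph{Ark. Mat.} 62 (2024), 127--146.
\bibitem[MFO]{MFO} Character Theory and Categorification, \emph{Oberwolfach Rep.} 19 (2022), 2267--2333.
\end{thebibliography}
\end{document}
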